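\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}[theorem]{}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\SL}{{\rm SL}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On Full Pairings of Algebras and Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The comodules over a coring $C$ are modules over the dual ring $C^*$.
A theorem in the standard literature asserts that they form a
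\emph{full} subcategory of the modules only if $C$ is locally
projective, that is, only if the pairing of $C^*$ with $C$ is rational.
We show that this is false, already for flat commutative Hopf algebras
over the integers, and we find the correct statement for flat coalgebras
over commutative noetherian rings. A pairing is full if and only if it
induces ring epimorphisms on all fibres, and rational if and only if
these are surjective.

We then determine how much local projectivity survives. Over a henselian
discrete valuation ring, a flat coalgebra of countable rank with a full
pairing is the sum of a free and a divisible module. For flat affine
group schemes of finite type over a noetherian ring, fullness is
equivalent to projectivity of the coordinate ring. For group schemes of
infinite type it is governed by epimorphic subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

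Over a field, a linear map between comodules is colinear as soon as it
commutes with the action of the dual algebra. For this reason comodules
can be studied by the methods of module theory. The purpose of this
paper is to find out when the same is true over a base ring. We start
from what is known.

\begin{thm}\label{intro-rat}{\bf Rational pairings.} \em
Let $C$ be a coring over a ring $A$ and $C^*$ its right dual. There is a
faithful functor
$$\Phi:{}^C\M\to{}_{C^*}\M$$
from left comodules to left modules. We call the pairing $(C^*,C)$
\emph{full} if $\Phi$ is full. It is \emph{rational} if the maps
$$\alpha_Y:C\ot_AY\to{}_A\Hom(C^*,Y),\qquad
c\ot y\mapsto[f\mapsto f(c)y],$$
are injective for all left $A$-modules $Y$. This is also called the
$\alpha$-condition, and it means that $C_A$ is locally projective
\cite[42.10]{BW}. Rational pairings are full. Mesablishvili and Wisbauer
extend this implication to monads and comonads on arbitrary categories
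\cite[3.7, 3.16]{MW} and base their theory of rational functors on it.
\end{thm}

\begin{thm}\label{intro-conv}{\bf The converse.} \em
That full pairings are rational is part of the main theorem of \cite{W}.
It appears in the monograph \cite[4.3, 19.3]{BW} and is recalled in
\cite[1.2]{MW}. However, consider the subcoalgebra
$$C=\Z e_{11}\oplus\Z e_{12}\oplus\Z[\tfrac12]e_{21}\oplus\Z e_{22},
\qquad\Delta(e_{ij})=\sum_ke_{ik}\ot e_{kj},$$
of the $2\times2$ matrix coalgebra over $\Z[\frac12]$. It is flat over
$\Z$ and not locally projective. Its dual is a ring of triangular
matrices, whose modules are the homomorphisms $u:N_1\to N_2$ of abelian
groups. The comodules turn out to be the full subcategory of those $u$
which become bijective after inverting $2$. The part of the coaction
which $C^*$ cannot see is the inverse of $u$, and an inverse is unique.
\end{thm}

Thus the question of when comodules are modules has to be asked anew.
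Section 2 collects the notation and a first criterion.

In Section 3 we attach a full pairing to every ring epimorphism. As a
result, the converse in \ref{intro-conv} holds for all coalgebras over a
commutative ring only if the ring is semisimple. It holds for all flat
coalgebras over a commutative noetherian ring only if the ring is
artinian (see \ref{base-rings}).

Section 4 contains the theorem which takes its place. For flat
coalgebras over commutative noetherian rings, fullness and rationality
are both decided on the fibres, where they differ as a ring epimorphism
differs from a surjection (see Theorem \ref{local-global}).

In Section 5 we show that fullness still forces much of local
projectivity. It implies rationality when the fibres are pointed or
cocommutative (see \ref{pointed}). Over a henselian discrete valuation
ring and in countable rank, a divisible summand is the only obstruction
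(see Theorem \ref{henselian}).

Section 6 treats flat affine group schemes. Those of finite type have a
full pairing exactly when their coordinate ring is projective (see
Theorem \ref{finite-type}), while an infinite blow-up of $\SL_2$ has a
full pairing which is not rational (see \ref{blow-up}).

Over a field, the relation between full corestriction functors,
monomorphisms of coalgebras and epimorphisms of algebras is due to
N\u ast\u asescu and Torrecillas \cite{NT}; see also \cite{Ag,Ch}.
Epimorphic subgroups were studied by Bien and Borel \cite{BB}. The
blow-up we use is of the kind introduced by Duong, Hai and dos Santos
\cite{DHS}. Fibre criteria for faithful flatness of homomorphisms of
group schemes are given in \cite{HNS}, and subcategories of quiver
representations varying over the spectrum, as in \ref{intro-conv}, occur
in \cite{AS}. We have not found the failure of the converse, or the
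results of Sections 4--6, in the literature.

Our answer is not complete in the generality of \cite{MW}. The
counterexamples work over arbitrary rings, but the fibre criterion needs
a flat coalgebra and a commutative noetherian base, and it is false
without the noetherian hypothesis (see \ref{non-noeth}).

\section{Preliminaries}

Throughout, $A$ denotes an associative ring and $R$ a commutative ring.
Modules and comodules are left ones unless a side is indicated.

\begin{thm}\label{pairings}{\bf Pairings.} \em
Let $(C,\Delta,\ve)$ be an $A$-coring. As in \cite{MW}, the right dual
$C^*$ has the product $f*g=f\circ(g\ot_AC)\circ\Delta$. It acts on a
comodule $(N,\varrho)$ by $f\cdot n=(f\ot_AN)\varrho(n)$.

A \emph{pairing} $\pp=(B,C)$ is given by a morphism of $A$-rings
$B\to C^*$. It induces a faithful functor
$\Phi^\pp:{}^C\M\to{}_B\M$ and maps
$$\alpha_Y:C\ot_AY\to{}_A\Hom(B,Y),\qquad
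x\mapsto[b\mapsto(\ve\ot Y)(b\cdot x)].$$
We write $K(Y)$ for the kernel of $\alpha_Y$. By definition, it is the
largest $B$-submodule of $C\ot_AY$ on which $\ve\ot Y$ vanishes. The
pairing is \emph{rational} if all $K(Y)$ are zero, and \emph{full} if
$\Phi^\pp$ is full. If $(B,C)$ is full, then so is $(C^*,C)$. When $C$
is a coalgebra over $R$, we take $B$ to be an $R$-algebra.

Recall that countably generated locally projective modules are
projective, since they are flat and Mittag-Leffler
\cite[II.2.2.2]{RG}.
\end{thm}

\begin{lemma}\label{criterion}
For a pairing $\pp=(B,C)$ the following are equivalent:
\begin{itemize}
\item[(a)] $\pp$ is full;
\item[(b)] $\Hom_B(N,K(Y))=0$ for all comodules $N$ and all
$A$-modules $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b) A $B$-linear map $g:N\to K(Y)\subseteq C\ot_AY$ is
colinear. A colinear map into $C\ot_AY$ is determined by its composite
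with $\ve\ot Y$, and here this composite is zero.

(b)$\Rightarrow$(a) Let $f:N\to N'$ be a $B$-linear map of comodules.
Then
$$g=\varrho_{N'}f-(C\ot f)\varrho_N:N\to C\ot_AN'$$
is $B$-linear and $(\ve\ot N')g=0$. So $g$ takes values in $K(N')$ and
is zero.
\end{proof}

The lemma shows what has to be added to fullness. If $\pp$ is full
\emph{and} every $B$-submodule of a comodule lies in the image of
$\Phi^\pp$, we may take $N=K(Y)$ and find that $\pp$ is rational.

\begin{thm}\label{epis}{\bf Ring epimorphisms.} \em
For a ring homomorphism $B\to E$ the following are equivalent
\cite[XI.1]{St}:
\begin{itemize}
\item[(a)] it is an epimorphism of rings;
\item[(b)] the multiplication $E\ot_BE\to E$ is bijective;
\item[(c)] the restriction functor ${}_E\M\to{}_B\M$ is full.
\end{itemize}
In this case a derivation $\delta$ from $E$ to an $E$-bimodule $M$ which
vanishes on $B$ is zero. Indeed, $x\mapsto(x,\delta x)$ and
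$x\mapsto(x,0)$ are homomorphisms to the trivial extension $E\ltimes M$
which agree on $B$. We also use the fact that a module-finite
epimorphism of commutative rings is surjective.
\end{thm}

\begin{lemma}\label{field}
Let $\pp=(B,C)$ be a pairing over a field $k$.
\begin{itemize}
\item[(1)] $\pp$ is full if and only if $B\to E^*$ is a ring epimorphism
for every finite dimensional subcoalgebra $E\subseteq C$.
\item[(2)] $K(k)=0$ if and only if all these maps are surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $E$-comodules are the $E^*$-modules, and they form a full
subcategory of ${}^C\M$. So the condition is necessary by \ref{epis}.
Conversely, let $f:N\to N'$ be $B$-linear. The comodule $N$ is a union
of finite dimensional subcomodules $N_0$, and $f(N_0)$ lies in a finite
dimensional subcomodule $N_0'$. Both $N_0$ and $N_0'$ are comodules over
one finite dimensional subcoalgebra $E$. Hence $f:N_0\to N_0'$ is
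$E^*$-linear, that is, colinear.

(2) The annihilator in $E$ of the image of $B\to E^*$ is $K(k)\cap E$,
and $C$ is the union of the $E$.
\end{proof}

\begin{thm}\label{base-change}{\bf Change of base.} \em
Let $\pp=(B,C)$ be a pairing over $R$ and $S$ a commutative $R$-algebra.
We put $\pp_S=(S\ot B,S\ot C)$. \emph{If $\pp$ is full, then $\pp_S$ is
full.} Indeed, an $S\ot C$-comodule is an $S$-module with an $S$-linear
$C$-coaction, and an $S\ot B$-linear map is $S$-linear and $B$-linear.

For a prime ideal $\fp$ of $R$ with residue field $\kappa(\fp)$, we call
$\pp_{\kappa(\fp)}$ the \emph{fibre} of $\pp$ at $\fp$. Note that
$\kappa(\fp)\ot C^*$ can be much smaller than the dual of
$\kappa(\fp)\ot C$.
\end{thm}

\section{Full pairings which are not rational}

\begin{thm}\label{construction}{\bf The coring of an epimorphism.} \em
Let $A\to L$ be a ring epimorphism. Consider the $A$-bimodule
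$$C_L=\bigoplus_{i,j\in\{1,2\}}C_{ij},\qquad
C_{11}=C_{12}=C_{22}=A,\quad C_{21}=L.$$
Since $L\ot_AL\simeq L$, a tensor product
$C_{i_0i_1}\ot_A\cdots\ot_AC_{i_{n-1}i_n}$ is canonically isomorphic to
$L$ if the factor $C_{21}$ occurs, and to $A$ otherwise. This factor
does occur whenever $(i_0,i_n)=(2,1)$. Therefore we have canonical maps
$$\Delta_{ij}^k:C_{ij}\to C_{ik}\ot_AC_{kj},$$
each of which is an identity or the given map $A\to L$. Let $\Delta$ be
$\Delta_{ij}^1+\Delta_{ij}^2$ on $C_{ij}$. Let $\ve$ be the identity on
$C_{11}$ and $C_{22}$, and zero on the other summands.

The components $C_{ij}\to C_{ik}\ot_AC_{kl}\ot_AC_{lj}$ of the two
iterated coproducts are both the canonical map. For
$(i,k,l,j)=(2,1,2,1)$ this is the equality $x\ot1=1\ot x$ in $L\ot_AL$.
The counit axioms are clear. So $C_L$ is an $A$-coring.
\end{thm}

\begin{theorem}\label{counterexample}
For any ring epimorphism $A\to L$, the pairing $(C_L^*,C_L)$ is full. It
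is rational if and only if $L_A$ is locally projective.
\end{theorem}

\begin{proof}
Let $N$ be a comodule, and let $\varrho_{ij}:N\to C_{ij}\ot_AN$ be the
components of its coaction. The counit axiom reads
$\varrho_{11}+\varrho_{22}=1$, and coassociativity reads
\begin{equation}\label{coass}
(C_{ij}\ot\varrho_{kl})\varrho_{ij}=
\begin{cases}(\Delta_{il}^j\ot N)\varrho_{il}&\text{if }j=k,\\
0&\text{if }j\ne k.\end{cases}
\end{equation}
Hence $\varrho_{11}$ and $\varrho_{22}$ are the projections of a
decomposition $N=N_1\oplus N_2$, and $\varrho_{12}$ and $\varrho_{21}$
amount to $A$-linear maps
$$u:N_1\to N_2,\qquad v:N_2\to L\ot_AN_1 .$$
Write $\eta(n)=1\ot n$. The two remaining conditions in (\ref{coass})
are
$$vu=\eta_{N_1},\qquad(L\ot u)v=\eta_{N_2}.$$
They say that the $L$-linear extension of $v$ is inverse to $L\ot u$.

The maps $\varrho_{11}$, $\varrho_{22}$ and $\varrho_{12}$ are the
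actions of the three coordinate projections $C_L\to A$. So a
$C_L^*$-linear map $f:N\to N'$ of comodules respects the decompositions
and satisfies $fu=u'f$. It follows that
$$(L\ot u')v'f=\eta f=(L\ot f)(L\ot u)v=(L\ot u')(L\ot f)v.$$
As $L\ot u'$ is bijective, $v'f=(L\ot f)v$. Thus $f$ is colinear.

The last assertion holds because $C_L\simeq A^3\oplus L$ as a right
$A$-module.
\end{proof}

The example in \ref{intro-conv} is the case $\Z\to\Z[\frac12]$.

\begin{corollary}\label{base-rings}
Let $R$ be a commutative ring.
\begin{itemize}
\item[(1)] Fullness of $(C^*,C)$ implies rationality for all
$R$-coalgebras $C$ if and only if $R$ is semisimple.
\item[(2)] Let $R$ be noetherian. Fullness of $(C^*,C)$ implies
rationality for all flat $R$-coalgebras $C$ if and only if $R$ is
artinian.
\end{itemize}
\end{corollary}

\begin{proof}
Over a semisimple ring all modules are projective, and over an artinian
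ring all flat modules are projective. This gives one direction in both
cases.

(1) If $R$ is not semisimple, some cyclic module $L=R/I$ is not
projective, hence not locally projective. Apply Theorem
\ref{counterexample}.

(2) If $R$ is not artinian, choose primes $\fp\subsetneq\fm$ and
$s\in\fm\setminus\fp$. Put $L=R[s^{-1}]$, so that $C_L$ is flat. Every
$R$-linear map $L\to R$ takes values in $\bigcap_ns^nR$. By Krull's
intersection theorem for $R/\fp$, this ideal lies in $\fp$. So
$\alpha_{R/\fp}$ vanishes on the non-zero summand $L\ot R/\fp$ of
$C_L\ot R/\fp$.
\end{proof}

\begin{thm}\label{rat-functor}{\bf The rational functor of a full
pairing.} \em
Let $\pp=(B,C)$ be a pairing with $C_A$ flat. Then ${}^C\M$ has
equalisers, and $\Phi^\pp$ has a right adjoint by \cite[3.12]{MW}. If
$\pp$ is full, the comodules therefore form a coreflective subcategory
of ${}_B\M$, and the associated comonad on ${}_B\M$ is idempotent. So
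these two properties of the rational functor of \cite{MW} depend on
fullness alone. What may be lost is that the comonad is a subfunctor of
the identity: its counit at ${}_A\Hom(B,Y)$ is $\alpha_Y$.
\end{thm}

\section{Pairings over noetherian rings}

In this section $R$ is noetherian and $C$ is a flat $R$-coalgebra. Then
every comodule is the union of its subcomodules which are finitely
generated over $R$ \cite[\S1.5]{Se}.

\begin{lemma}\label{devissage}
Let $F$ be a left exact additive functor from $R$-modules to abelian
groups. Assume that every element of $F(Y)$ comes from $F(Y_0)$ for some
finitely generated submodule $Y_0\subseteq Y$. If $F(\kappa(\fp))=0$ for
all primes $\fp$, then $F=0$.
\end{lemma}

\begin{proof}
We have $F(R/\fp)\subseteq F(\kappa(\fp))=0$. A finitely generated
module has a finite filtration with factors of the form $R/\fp$. So $F$
vanishes on finitely generated modules, and then on all modules.
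\end{proof}

\begin{theorem}\label{local-global}
Let $\pp=(B,C)$ be a pairing over a noetherian ring $R$ with $C$ flat.
The following are equivalent:
\begin{itemize}
\item[(a)] $\pp$ is full;
\item[(b)] all fibres of $\pp$ are full;
\item[(c)] for every prime $\fp$ and every finite dimensional
subcoalgebra $E$ of $\kappa(\fp)\ot C$, the map
$\kappa(\fp)\ot B\to E^*$ is a ring epimorphism.
\end{itemize}
Moreover, $\pp$ is rational if and only if all the maps in {\rm(c)} are
surjective.
\end{theorem}

\begin{proof}
The functors $C\ot-$ and $\Hom_R(B,-)$ are left exact. Hence so is the
kernel $K$ of the natural transformation $\alpha$ between them. For
$Y_0\subseteq Y$ we have
\begin{equation}\label{intersect}
K(Y)\cap(C\ot Y_0)=K(Y_0).
\end{equation}
Thus $K$ satisfies the assumptions of Lemma \ref{devissage}. Observe
also that $K(\kappa(\fp))$ is the same space whether it is formed for
$\pp$ or for its fibre at $\fp$. The last assertion now follows from
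Lemmas \ref{devissage} and \ref{field}(2).

(a)$\Rightarrow$(b) is \ref{base-change}, and (b)$\Leftrightarrow$(c) is
Lemma \ref{field}(1).

(b)$\Rightarrow$(a) By Lemma \ref{criterion} we have to show that
$\Hom_B(N,K(Y))=0$ for all comodules $N$. We may assume that $N$ is
finitely generated over $R$. The functor $F=\Hom_B(N,K(-))$ is left
exact. The image of a map $N\to K(Y)$ lies in $C\ot Y_0$ for a finitely
generated $Y_0\subseteq Y$, and hence in $K(Y_0)$ by (\ref{intersect}).
For $\kappa=\kappa(\fp)$ we have
$$F(\kappa)=\Hom_{\kappa\ot B}(\kappa\ot N,K(\kappa)),$$
which is zero by Lemma \ref{criterion} applied to the fibre. Lemma
\ref{devissage} gives $F=0$.
\end{proof}

For the example in \ref{intro-conv}, the map in (c) with
$E=\kappa(\fp)\ot C$ is bijective at the prime $2$. At every other prime
it is the inclusion of the triangular matrices into all $2\times2$
matrices, the classical example of an epimorphism which is not
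surjective.

\begin{thm}\label{non-noeth}{\bf Example.} \em
The theorem fails over non-noetherian rings. For a field $k$, put
$R=k[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$. Let $F\ne0$ be the flat module
$$F=\varinjlim\big(R\xrightarrow{x_1}R\xrightarrow{x_2}R\to\cdots\big).$$
Then $k\ot F=0$. Also $\Hom_R(F,R)=0$, because
$\bigcap_mx_nx_{n+1}\cdots x_mR=0$ for every $n$. Make $C=R\oplus F$ a
coalgebra with $1$ grouplike and the elements of $F$ primitive. Then
$C^*=R$, and the only fibre of $(C^*,C)$ is $(k,k)$. But the pairing is
not full, since $\Delta$ and $c\mapsto1\ot c$ are different coactions on
the module $C$.
\end{thm}

\section{What remains of local projectivity}

We first show that the matrix coalgebra in \ref{intro-conv} cannot be
avoided.

\begin{proposition}\label{pointed}
Let $\pp=(B,C)$ be a full pairing over a noetherian ring $R$ with $C$
flat. Assume that all simple subcoalgebras of all $\kappa(\fp)\ot C$ are
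cocommutative; for example, $C$ is cocommutative or has pointed fibres.
Then $\pp$ is rational.
\end{proposition}

\begin{proof}
By Theorem \ref{local-global} it suffices to prove the following. Let
$\Lambda$ be a finite dimensional algebra over a field, with radical $J$
and with $\Lambda/J$ commutative. If the inclusion of a subalgebra
$\Gamma$ into $\Lambda$ is an epimorphism, then $\Gamma=\Lambda$.

The image of $\Gamma$ in $\Lambda/J$ is all of $\Lambda/J$ by
\ref{epis}. So $\Lambda=\Gamma+J$, and $I=(\Gamma\cap J)+J^2$ is an
ideal of $\Lambda$. The algebra $\Lambda/I$ is the direct sum of the
image of $\Gamma$ and the ideal $J/I$. The projection onto the first
summand is a ring endomorphism which agrees with the identity on the
image of $\Gamma$. Hence it is the identity, and
$J=(\Gamma\cap J)+J^2$. Since $J$ is nilpotent, $J\subseteq\Gamma$.
\end{proof}

Without any assumption on the fibres, fullness still restricts the
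module $C$. Over a \emph{complete} discrete valuation ring, every
torsion-free module of finite rank is the direct sum of a free and a
divisible module \cite[Theorem 20]{Ka}. This is false over the
henselisation of $\Z_{(p)}$, but it is true there for coalgebras with a
full pairing. The reason is that epimorphisms cannot be deformed.

\begin{theorem}\label{henselian}
Let $R$ be a henselian discrete valuation ring with field of fractions
$Q$, and let $(B,C)$ be a full pairing over $R$ with $C$ flat. Then
$$C=D\oplus F,$$
where $D$ is a $Q$-vector space and every submodule of finite rank of
$F$ is free. If $C$ has countable rank, then $F$ is free.
\end{theorem}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$, and let $\wh R$ and $\wh Q$ be
the completions. Fix a finite dimensional subcoalgebra $V$ of $Q\ot C$
and put $C_0=C\cap V$. This is a pure submodule of finite rank of $C$.
The module $(C\ot C)/(C_0\ot C_0)$ is torsion-free, so $C_0$ is a
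subcoalgebra. Also $C_0/\fm C_0$ is a finite dimensional subcoalgebra of
$C/\fm C$.
\smallskip

(1) \emph{An epimorphism over the completion.} The module $\wh R\ot C_0$
is the direct sum of a finitely generated free module and its largest
divisible submodule $\wh D$. Therefore its dual algebra
$$\Lambda=\Hom_{\wh R}(\wh R\ot C_0,\wh R)$$
is free of finite rank over $\wh R$, and
$\Lambda/\fm\Lambda=(C_0/\fm C_0)^*$. Consider the multiplication
$$\Lambda\ot_{\wh R\ot B}\Lambda\to\Lambda.$$
It is a split surjection of finitely generated $\wh R$-modules. By
Theorem \ref{local-global} and \ref{epis} it is bijective modulo $\fm$.
By Nakayama's lemma it is bijective.

Put $S=\wh Q\ot_{\wh R}\Lambda$. This is the annihilator of $\wh D$ in
$\wh Q\ot_QV^*$. It is a subalgebra, and by what we have just shown
$\wh Q\ot B\to S$ is a ring epimorphism.
\smallskip

(2) \emph{$S$ is defined over $Q$.} In the Grassmannian of subspaces of
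$V^*$ of dimension $\dim_{\wh Q}S$, let $Z$ be the closed $Q$-subscheme
of subalgebras containing the image of $B$. Then $S$ is a $\wh Q$-point
of $Z$. The tangent space of $Z_{\wh Q}$ at $S$ consists of the
$\wh Q$-linear derivations
$$S\to(\wh Q\ot_QV^*)/S$$
which vanish on the image of $B$. It is zero by \ref{epis}. Hence
$Z_{\wh Q}$ is \'etale over $\wh Q$ at $S$. It follows that $Z$ is
\'etale over $Q$ at the image $z$ of this point. The residue field of
$z$ is then a finite separable extension of $Q$ inside $\wh Q$. Since
$R$ is henselian, $Q$ is separably closed in $\wh Q$. So $z$ is a
$Q$-point.
\smallskip

(3) \emph{Descent.} By (2), $\wh D=\wh Q\ot_QD_0$ for a subspace
$D_0\subseteq V$. The image of $D_0$ in $\wh R\ot(V/C_0)$ is zero, so
$D_0\subseteq C_0$ by faithful flatness. The module
$\wh R\ot(C_0/D_0)=(\wh R\ot C_0)/\wh D$ is finitely generated and free.
Hence $C_0/D_0$ is finitely generated and free.

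Now write $C=D\oplus F$, with $D$ the largest divisible submodule. A
submodule of finite rank of $F$ lies in $C_0$ for a suitable $V$. It
meets $D_0\subseteq D$ trivially, so it embeds in $C_0/D_0$ and is free.
If $F$ has countable rank, it is the union of a chain of pure submodules
of finite rank. These are free with free successive quotients, and so
$F$ is free.
\end{proof}

In countable rank over such a ring, the converse in \ref{intro-conv} is
thus true as soon as $C$ has no divisible summand. By \ref{base-change},
the theorem also applies at every maximal ideal of a Dedekind domain.
Here is one consequence.

\begin{corollary}\label{p-adic}
The group $\Z_p$ of $p$-adic integers is not a direct summand of any
flat $\Z$-coalgebra which has a full pairing.
\end{corollary}

\begin{proof}
Suppose that it is. Let $R\subseteq\Z_p$ be the henselisation of
$\Z_{(p)}$, and let $F$ be the quotient of $R\ot\Z_p$ by its largest
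divisible submodule. By \ref{base-change} and Theorem \ref{henselian},
the pure submodules of finite rank of $F$ are free. Since $F/pF$ has
dimension one, $F\simeq R$. This gives a non-zero additive map
$\Z_p\to R\subseteq\Z_p$. Every additive endomorphism of $\Z_p$ is
multiplication by a constant, so the image is uncountable. But $R$ is
countable.
\end{proof}

\section{Affine group schemes}

Let $R$ be noetherian and $G=\Spec C$ a flat affine group scheme over
$R$. We apply our results to the pairing $(C^*,C)$.

\begin{thm}\label{subgroups}{\bf The subgroups seen by the dual.} \em
For a prime $\fp$, put $\kappa=\kappa(\fp)$ and $G_\fp=\Spec\kappa\ot C$.
The subspace $J_\fp=K(\kappa)$ of $\kappa\ot C$ is the annihilator of a
subalgebra of the dual, hence a coideal. It is also an ideal and is
stable under the antipode, because $C^*$ is closed under composition
with the antipode and with multiplication by elements of $C$. So $J_\fp$
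defines a closed subgroup scheme
$$H_\fp\subseteq G_\fp.$$
By construction, $\kappa\ot C^*$ pairs rationally with the coordinate
ring of $H_\fp$. Thus a $\kappa$-linear map between representations of
$G_\fp$ is $C^*$-linear if and only if it is $H_\fp$-equivariant.

A closed subgroup scheme $H$ of an affine group scheme $G'$ over a field
is called \emph{epimorphic} if every regular function on $G'$ which is
invariant under translation by $H$ is constant (compare \cite{BB}).
\end{thm}

\begin{proposition}\label{epimorphic}
In the situation of \ref{subgroups},
\begin{itemize}
\item[(1)] $(C^*,C)$ is rational if and only if $H_\fp=G_\fp$ for all
$\fp$;
\item[(2)] $(C^*,C)$ is full if and only if $H_\fp$ is epimorphic in
$G_\fp$ for all $\fp$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) follows from Theorem \ref{local-global} and Lemma \ref{field}(2).

(2) By Theorem \ref{local-global} we may consider one fibre at a time.
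An $H_\fp$-invariant function $h$ defines an $H_\fp$-equivariant map
$\kappa\to\kappa\ot C$, $1\mapsto h$. If the fibre is full, this map is
colinear. Then $\Delta(h)=1\ot h$, and $h$ is constant.

Conversely, let $H_\fp$ be epimorphic. The matrix coefficients of an
$H_\fp$-fixed vector in a representation of $G_\fp$ are invariant
functions. So they are constant, and the vector is fixed by $G_\fp$.
Applied to $\Hom_\kappa(N,N')$ for finite dimensional representations
$N$ and $N'$, this shows that $H_\fp$-equivariant maps between them are
$G_\fp$-equivariant. Every representation is a union of finite
dimensional ones, so the fibre is full.
\end{proof}

\begin{thm}\label{blow-up}{\bf A Hopf algebra over $\Z$ with a full,
non-rational pairing.} \em
Let $O=\Z[a,b,c,d]/(ad-bc-1)$ be the coordinate ring of $\SL_2$. The
Hopf ideal $I=(c)$ defines the Borel subgroup, and $O/I$ is a free
abelian group. For a prime number $p$, put
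$$C=O+I[\tfrac1p]\subseteq O[\tfrac1p].$$
This is a subring, and it is stable under the antipode. It is stable
under $\Delta$ since $\Delta(I)\subseteq I\ot O+O\ot I$. So
$G=\Spec C$ is a flat affine group scheme over $\Z$. It is the infinite
blow-up of $\SL_2$ along the Borel subgroup at $p$ (compare
\cite[Section 5]{DHS}).

As an abelian group, $C\simeq I[\frac1p]\oplus O/I$. Hence $C$ is not
locally projective and $C^*=(O/I)^*$. At $p$, both $G_\fp$ and $H_\fp$
are the Borel subgroup. At every other prime, including $(0)$, we have
$G_\fp=\SL_2$, and $H_\fp$ is the Borel subgroup. It is epimorphic
because the quotient is the projective line. By Proposition
\ref{epimorphic}, the pairing $(C^*,C)$ is full. Note that all fibres of
$G$ are smooth connected algebraic groups.
\end{thm}

The group scheme in \ref{blow-up} is not of finite type over $\Z$. Our
last theorem shows that this is unavoidable. We need two results of
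Raynaud and Gruson.

\begin{thm}\label{RG}{\bf Projectivity is local.} \em
\begin{itemize}
\item[(1)] Projectivity of modules descends along faithfully flat
homomorphisms of commutative rings (\cite[II.3.1]{RG}, see also
\cite{Pe}).
\item[(2)] A flat, finitely presented commutative $R$-algebra $C$ is a
projective $R$-module if and only if $\Spec C$ is pure over $\Spec R$
\cite[I.3.3.5]{RG}. By definition, purity is a condition at each prime
$\fp$ which depends only on the base change to the henselisation of
$R_\fp$. So $C$ is projective as soon as every $C_\fp$ is projective
over $R_\fp$.
\end{itemize}
\end{thm}

\begin{theorem}\label{finite-type}
Let $G=\Spec C$ be a flat affine group scheme of finite type over a
noetherian ring $R$. The following are equivalent:
\begin{itemize}
\item[(a)] the representations of $G$ form a full subcategory of
${}_{C^*}\M$;
\item[(b)] the pairing $(C^*,C)$ is rational;
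\item[(c)] $C$ is a projective $R$-module.
\end{itemize}
\end{theorem}

\begin{proof}
(b) and (c) are equivalent because $C$ is countably generated, and
(b)$\Rightarrow$(a) follows from Lemma \ref{criterion}.

(a)$\Rightarrow$(c) Condition (a) is stable under change of base, by
\ref{base-change} and \ref{pairings}. By \ref{RG}, condition (c) can be
checked over the completions of the rings $R_\fp$. So we may assume that
$R$ is a complete local ring, with residue field $k$. Let $I$ be the
augmentation ideal of $C$, and let $e$ be the identity of the closed
fibre $G_k$.

We claim that, for every $n\geq1$, the map $C\to C/I^n$ factors through
a quotient algebra $C_n$ of $C$ which is free of finite rank over $R$.
The local ring of $G_k$ at $e$ is Cohen--Macaulay
\cite[VI$_{\rm A}$, 1.1.1]{SGA}. Choose $f_1,\dots,f_d\in I$ whose
images form a system of parameters for it. Then the images of
$f_1^n,\dots,f_d^n$ form a regular sequence. Let $C_n$ be the
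localisation of
$$C'=C/(f_1^n,\dots,f_d^n)$$
at $e$. It is flat over $R$ by \cite[Corollary to Theorem 22.5]{Ma}.
Moreover, $C'$ is quasi-finite over $R$ at $e$. As $R$ is henselian,
$C_n$ is a direct factor of $C'$ and is finite over $R$
\cite[18.5.11]{EGA}. So $C_n$ is free of finite rank. The ring $C/I^n$
is a quotient of $C'$, and it is local with closed point $e$. Hence it
is a quotient of $C_n$, which proves the claim.

Now let $\fq$ be any prime of $R$ and $\kappa=\kappa(\fq)$. Every
$R$-linear form on $C_n$ gives an element of $C^*$. Therefore $J_\fq$
maps to zero in $\kappa\ot C_n$, and hence in $\kappa\ot C/I^n$, for all
$n$. By Krull's intersection theorem, $J_\fq$ vanishes in the local ring
of $G_\fq$ at the identity. Thus $H_\fq$ contains an open subscheme of
$G_\fq$ around the identity. Translating over an algebraic closure of
$\kappa$, we see that $H_\fq$ is an open and closed subgroup scheme.

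The idempotent $h\in\kappa\ot C$ which is $1$ on $H_\fq$ and $0$ on its
complement is invariant under translation by $H_\fq$. By (a) and
Proposition \ref{epimorphic}(2), $h$ is constant. So $H_\fq=G_\fq$ for
every $\fq$. By Proposition \ref{epimorphic}(1) the pairing is rational,
and $C$ is projective.
\end{proof}

\end{document}
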